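\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of Morse index stability\\ for $p$-Yang-Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gauvrit, Laurain and Rivière on the semi-continuity of the Morse index, and of the index plus nullity, of $p$-Yang-Mills connections in dimension four as $p\to2$. It treats all bubble trees at once. It needs no gauge or pointwise estimate in the necks, and no weighted eigenvalue problem. We also show that the nullity of a bubble has to be computed with the Euclidean Coulomb condition. With the round one the upper bound is false, and it becomes true after adding $\dim G$ for each bubble.
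\end{abstract}

\section*{Introduction}

Min-max constructions are a natural source of non-minimal Yang-Mills fields, and the Morse index links the resulting critical point to the topology it came from. In dimension four the energy is conformally invariant and the Palais-Smale condition fails. Following the treatment of harmonic maps by Sacks and Uhlenbeck \cite{SU}, Hong, Tian and Yin \cite{HTY} therefore introduced the relaxed energies
\[
\YM_p(A)=\int_M(1+|F_A|^2)^{p/2}\,\mathrm{vol}_h .
\]
Here $(M,h)$ is a closed Riemannian four-manifold and $A$ is a connection with compact structure group $G$. Critical points are called $p$-Yang-Mills connections. Hong and Schabrun \cite{HS} proved that $\YM_p$ satisfies the Palais-Smale condition for $p>2$, and that critical points of bounded energy subconverge as $p\to2$ in the following sense (see also \cite[Theorem 0.1]{GLR}).

\begin{definition}\label{tree}
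Let $B_0$ be a Yang-Mills connection over $M$, and let $B_1,\dots,B_m$ be non-flat Yang-Mills connections over $S^4=\R^4\cup\{\infty\}$. They form a bubble-tree limit of $(A_k)$ if there are points $x_k^j\to x^j$ of $M$ and scales $\lambda_k^j\to0$, $1\le j\le m$, with the properties below. We put $\phi_k^j(y)=x_k^j+\lambda_k^jy$ in normal coordinates at $x^j$, and $\phi_k^0=\mathrm{id}_M$, $\lambda_k^0=1$.
\begin{enumerate}
\item[(a)] Up to gauge, $(\phi_k^j)^*A_k\to B_j$ in $C^\infty_\loc(\Omega_j)$, where $\Omega_0\subset M$ and $\Omega_1,\dots,\Omega_m\subset\R^4$ are complements of finite sets.
\item[(b)] No bubble is listed twice: for $1\le i<j\le m$,
\[
\frac{\lambda_k^i}{\lambda_k^j}+\frac{\lambda_k^j}{\lambda_k^i}+\frac{\dist(x_k^i,x_k^j)}{\lambda_k^i+\lambda_k^j}\longrightarrow\infty .
\]
\item[(c)] All the energy is accounted for: $\int_M|F_{A_k}|^2\to\sum_{j=0}^m\int|F_{B_j}|^2$.
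\end{enumerate}
\end{definition}

Let $Q_{p,A}$ be the second variation of $\YM_p$ at a critical point $A$. The index and the extended index of $A$ are
\[
\ind_p(A)=\ind Q_{p,A},\qquad \ind_p^0(A)=\ind_p(A)+\dim(\ker Q_{p,A}\cap\ker\diff_A^*).
\]
For a bubble, the variations are the $W^{1,2}$ forms on $S^4$, and $\diff_A^*$ is taken in the Euclidean metric of $\R^4$. Our aim is a simple proof of the main theorem of Gauvrit, Laurain and Rivière \cite{GLR}.

\begin{theorem}\label{main}
Let $p_k\geq2$ tend to $2$, and let $A_k$ be $p_k$-Yang-Mills connections over $M$ with $\sup_k\YM_{p_k}(A_k)<\infty$ and with bubble-tree limit $(B_0,\dots,B_m)$. For all large $k$,
\begin{align}
\ind_{p_k}(A_k)&\ge\sum_{j=0}^m\ind_2(B_j),\label{lower}\\
\ind^0_{p_k}(A_k)&\le\sum_{j=0}^m\ind^0_2(B_j).\label{upper}
\end{align}
\end{theorem}

The convention on $\diff_A^*$ needs a comment, because the Coulomb condition is not conformally invariant. The introduction of \cite{GLR} places the bubbles on $S^4$ without naming a metric for $\diff_A^*$. The version proved there \cite[Theorem 6.4 and Lemma 6.6]{GLR} concerns the bubble on $\R^4$, where the rescaled codifferentials converge to the Euclidean one. We follow this reading. The other reading cannot be proved, since it omits the gluing parameters of the bubbles.

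\begin{proposition}\label{round}
Suppose that the extended indices of the bubbles are computed with the round codifferential of $S^4$. Then \eqref{upper} is false in general, both for $p_k=2$ and for $p_k>2$. It holds after adding $m\dim G$ to the right-hand side, and equality can then occur with $m\dim G>0$.
\end{proposition}

For harmonic maps, results like Theorem \ref{main} are due to Yin \cite{Y}, to Da Lio, Gianocca and Rivière \cite{DGR}, and to Hirsch and Lamm \cite{HL}. The method of \cite{DGR} was carried over to Yang-Mills connections by Gauvrit and Laurain \cite{GL}, and then to $p>2$ in \cite{GLR}. The proof in \cite{GLR} derives pointwise decay of the curvature in the necks from a refined Kato inequality and barrier functions. It transfers this decay to a Coulomb gauge on long annuli, and then studies an eigenvalue problem with a weight modelled on the decay.

We replace these steps by one inequality, valid for every measurable set $N\subset M$:
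\[
\int_N(1+|F_A|^2)^{\frac{p-1}2}|a|^2\le C\,\YM_p(A)\Big(\int_N(1+|F_A|^2)\Big)^{1/4}\int_M\big(|\nabla_Aa|^2+|a|^2\big).
\]
The left-hand side dominates the only term of $Q_{p,A}(a)$ which can be negative, and hypothesis (c) makes the right-hand side small on the necks. The theorem then follows by weak compactness. From the theory of $p$-Yang-Mills connections, the proof uses only the qualitative fact that they are smooth.

Several ingredients are borrowed. Passing to the limit in a space of non-positive directions is common to the works above. The Hessian along concentrating sequences was studied earlier by Taubes \cite{T}. The norms $\|a\|_{L^4}$ and $\|\nabla_Aa\|_{L^2}$, and the cut-off functions adapted to them, are standard in gluing theory \cite[Chapter 7]{DK}. Gursky, Kelleher and Streets \cite{GKS2} treat the curvature as an $L^2$ potential in order to bound the index by the energy. The constants $c_j$ of Section \ref{necks} have analogues in \cite{LW}, and their finiteness, which we reprove, is \cite[Lemma 6.1]{GLR}.

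Sections \ref{prelim} and \ref{second} collect elementary facts. Section \ref{integrability} proves the inequality above, Section \ref{necks} applies it to the bubble tree, and Section \ref{semi} concludes. The appendix proves Proposition \ref{round} and is not needed for Theorem \ref{main}.

\section{Preliminaries on connections}\label{prelim}

We work with smooth connections on principal $G$-bundles, which may depend on $k$. Forms take values in the adjoint bundle. In (a), ``up to gauge'' refers to bundle isomorphisms over an exhaustion of $\Omega_j$, which we fix and omit from the notation.

This covers the weak connections used in \cite{GLR}. Indeed, a $W^{1,p}$ critical point of $\YM_p$, with $p\geq2$ close to $2$, is smooth in suitable local gauges (\cite[Appendix]{HS}; the case $p=2$ is classical). These gauges define a smooth bundle. Gauge changes with differential in $L^{4,\infty}$ preserve $W^{1,2}$ variations, because $W^{1,2}\subset L^{4,2}$. Convergence in local gauges is patched together as in \cite[Section 4.4]{DK}.

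The letter $C$ denotes constants independent of $A$, $p$ and $k$. For a connection $A$ over $M$ and a form $\omega$ of degree $1$ or $2$, put
\[
w=(1+|F_A|^2)^{1/2},\qquad \|\omega\|_A^2=\int_M\big(|\nabla_A\omega|^2+|\omega|^2\big).
\]
Since $|\diff|\omega||\le|\nabla_A\omega|$, the scalar Sobolev inequality gives
\begin{equation}\label{sob}
\|\omega\|_{L^4}\le C\|\omega\|_A .
\end{equation}
By the Weitzenböck formula \cite[Section 3]{BL}, the difference between $\diff_A\diff_A^*+\diff_A^*\diff_A$ and $\nabla_A^*\nabla_A$ has order zero and is linear in $F_A$ and the curvature of $h$. Hence
\begin{equation}\label{weitz}
\|\omega\|_A^2\le\int_M\big(|\diff_A\omega|^2+|\diff_A^*\omega|^2\big)+C\int_Mw|\omega|^2 .
\end{equation}

\section{Second variation: counting non-positive directions}\label{second}

The $p$-Yang-Mills equation is $\diff_A^*(w^{p-2}F_A)=0$. At a solution, the second variation is, up to the factor $p$,
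\begin{equation}\label{Q}
Q_{p,A}(a)=\int_Mw^{p-2}\Big(|\diff_Aa|^2+\langle F_A,[a,a]\rangle+(p-2)\frac{\langle F_A,\diff_Aa\rangle^2}{w^2}\Big),\qquad a\in W^{1,2}.
\end{equation}
The index of a quadratic form is the supremum of the dimensions of its negative definite subspaces. Its kernel is that of the associated bilinear form. Since $w^{p-2}\geq1$, inequality \eqref{weitz} yields
\begin{equation}\label{garding}
\|a\|_A^2\le Q_{p,A}(a)+C\int_Mw^{p-1}|a|^2\qquad\text{if }\diff_A^*a=0 .
\end{equation}

By gauge invariance, $\Imag\diff_A\subset\ker Q_{p,A}$. Thus the projection onto the second factor of the Hodge decomposition $W^{1,2}=\Imag\diff_A\oplus\ker\diff_A^*$ preserves $Q_{p,A}$. Together with \eqref{garding} and Rellich's theorem, this shows that the index and the extended index are finite on any closed Riemannian four-manifold. Projecting a maximal negative subspace and adding $\ker Q_{p,A}\cap\ker\diff_A^*$, we also see that
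\begin{equation}\label{slice}
Q_{p,A}\le0\ \text{ on a subspace of }\ker\diff_A^*\text{ of dimension }\ind_p^0(A).
\end{equation}
In the limit we shall need a converse, which is pure linear algebra.

\begin{lemma}\label{algebra}
Let $q$ be a quadratic form on a real vector space $H$, with $q\le0$ on a finite-dimensional subspace $W$. Then $\dim W\le\ind q+\dim(W\cap\ker q)$.
\end{lemma}

\begin{proof}
Passing to a complement in $W$, we may assume $W\cap\ker q=0$. The map $H\to W^*$ induced by $q$ is then onto. Given a Euclidean norm on $W$, there is thus a linear map $T:W\to H$ with $q(v,Tv)=-|v|^2$. For small $t>0$ the form $q(v+tTv)\le-2t|v|^2+t^2q(Tv)$ is negative definite on $W$. Hence $\dim W\le\ind q$.
\end{proof}

Let $H_j$ be the space of $W^{1,2}$ variations of $B_j$ over $X_j$, where $X_0=M$ and $X_j=S^4$ for $j\ge1$. The form $Q_{2,B_j}$ is conformally invariant and continuous on $H_j$. We give $\Omega_0$ the metric $h$ and the other $\Omega_j$ the Euclidean metric. The next standard lemma allows us to ignore the punctures.

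\begin{lemma}\label{punctures}
The space $H_j$ consists of the $1$-forms $a\in W^{1,2}_\loc(\Omega_j)$ for which the norm $\|a\|_{L^4(\Omega_j)}+\|\nabla_{B_j}a\|_{L^2(\Omega_j)}$ is finite. Moreover, $C_c^\infty(\Omega_j)$ is dense in $H_j$.
\end{lemma}

\begin{proof}
Let $\chi_r$ be a cut-off function on $X_j$, equal to $0$ within distance $r$ of the finite set $X_j\setminus\Omega_j$ and to $1$ beyond distance $2r$, with $|\diff\chi_r|\le C/r$. The $L^4$ norm of $1$-forms and the $L^2$ norm of covariant $2$-tensors are conformally invariant. So in the metric of either $X_j$ or $\Omega_j$, for $a\in L^4$,
\[
\|\diff\chi_r\otimes a\|_{L^2}\le C\|a\|_{L^4(\supp\diff\chi_r)}\longrightarrow0\qquad(r\to0).
\]
After mollification, this shows that $C_c^\infty(\Omega_j)$ is dense in both Banach spaces.

It remains to compare the two norms on $C_c^\infty(\Omega_j)$. For $j=0$ they are equivalent by \eqref{sob}. For $j\geq1$, the round and Euclidean covariant derivatives of $a$ differ by at most $C|\diff u||a|$, where $u=\log(1+|y|^2)$. We have $|\diff u|\le2/|y|$ in the Euclidean metric and $|\diff u|\le2/\dist(\cdot,\infty)$ in the round one. Hardy's inequality for the function $|a|$, on $\R^4$ or on $S^4$, therefore bounds the $L^2$ norm of the difference by a multiple of either norm.
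\end{proof}

\section{Higher integrability of the curvature}\label{integrability}

This section contains the only estimate that we draw from the $p$-Yang-Mills equation. The bound on $\int w^4$ obtained in the proof blows up as $p\to2$, but we need it only to a power of order $p-2$.

\begin{lemma}\label{higher}
Let $2\le p\le5/2$, let $A$ be a $p$-Yang-Mills connection over $M$, and let $\Lambda=\YM_p(A)=\int_Mw^p$. Then $\int_Mw^{4p-6}\le C\Lambda^4$.
\end{lemma}

\begin{proof}
We have $|\diff w|\le|\nabla_AF_A|$. The Bianchi identity and the equation give
\[
\diff_AF_A=0,\qquad|\diff_A^*F_A|\le(p-2)\frac{|\diff w|}{w}|F_A|\le\tfrac12|\nabla_AF_A| .
\]
Taking $\omega=F_A$ in \eqref{weitz} and absorbing, we get $\int|\nabla_AF_A|^2\le C\int w^3$. Put $I=\int w^4$ and $\theta=\frac{p-2}{4-p}\in[0,\frac13]$, so that
\[
3=\tfrac{1-\theta}2\cdot4+\tfrac{1+\theta}2\cdot p,\qquad 4p-6=3\theta\cdot4+(1-3\theta)\cdot p .
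\]
The Sobolev and Hölder inequalities give
\[
I^{1/2}\le C\int\big(|\diff w|^2+w^2\big)\le C\int w^3\le C\,I^{\frac{1-\theta}2}\Lambda^{\frac{1+\theta}2}.
\]
Thus $I^\theta\le C\Lambda^{1+\theta}$. By Hölder's inequality again, $\int w^{4p-6}\le I^{3\theta}\Lambda^{1-3\theta}\le C\Lambda^4$.
\end{proof}

\begin{corollary}\label{key}
Under the same assumptions, for every measurable $N\subset M$ and every $1$-form $a\in W^{1,2}$,
\[
\int_Nw^{p-1}|a|^2\le C\Lambda\Big(\int_Nw^2\Big)^{1/4}\|a\|_A^2 .
\]
\end{corollary}

\begin{proof}
Apply Hölder's inequality with exponents $4,4,2$ to $w^{1/2}\cdot w^{p-3/2}\cdot|a|^2$. Then use Lemma \ref{higher} and \eqref{sob}.
\end{proof}

\section{Contributions of the bubbles and of the necks}\label{necks}

From now on $(A_k)$ is as in Theorem \ref{main}. If one of the conclusions fails, it fails along a whole subsequence, which satisfies the same hypotheses. We may therefore extract subsequences freely. We may also remove finitely many points from each $\Omega_j$.

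Write $Q_k=Q_{p_k,A_k}$, $w_k=(1+|F_{A_k}|^2)^{1/2}$ and $\rho_k=w_k^{p_k-2}$. Let $A_k^j=(\phi_k^j)^*A_k$, with curvature $F_k^j$. Objects pulled back by $\phi_k^j$ are measured in the metric $(\lambda_k^j)^{-2}(\phi_k^j)^*h$, which converges in $C^\infty_\loc$ to the metric of $\Omega_j$. This rescaling preserves the equation $\diff_A^*a=0$ and the integrals of
\[
|F_A|^2,\qquad|a|^4,\qquad|\nabla_Aa|^2,\qquad|\diff_Aa|^2,\qquad\langle F_A,[a,a]\rangle .
\]
For a family $K=(K_0,\dots,K_m)$ of compact sets $K_j\subset\Omega_j$, the neck region is
\[
N_k(K)=M\setminus\bigcup_{j=0}^m\phi_k^j(K_j).
\]
Its shape will play no role. We write $\lim_K$ for the limit as each $K_j$ exhausts $\Omega_j$.

\begin{lemma}\label{pieces}
After extracting a subsequence and removing finitely many points from the $\Omega_j$, the following hold.
\begin{enumerate}
\item[(i)] For every $K$, the sets $\phi_k^j(K_j)$ are pairwise disjoint for large $k$.
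\item[(ii)] $\lim_K\limsup_k\int_{N_k(K)}w_k^2=0$.
\item[(iii)] The functions $\rho_k\circ\phi_k^j$ are locally uniformly bounded on $\Omega_j$ and converge almost everywhere to a constant $c_j\in[1,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Remove $x^1,\dots,x^m$ from $\Omega_0$. Only pairs $i\ne j$ of bubbles with $x^i=x^j$ remain to be considered. For these, arrange that $\lambda_k^i/\lambda_k^j$ converges in $[0,\infty]$ and that $z_k^{ij}=(x_k^i-x_k^j)/\lambda_k^j$ converges in $\R^4\cup\{\infty\}$. Remove the latter limit from $\Omega_j$. By symmetry we may suppose $\lambda_k^i/\lambda_k^j$ bounded. By (b), either $z_k^{ij}\to\infty$ or $\lambda_k^i/\lambda_k^j\to0$. In both cases the set $(\phi_k^j)^{-1}\phi_k^i(K_i)=z_k^{ij}+(\lambda_k^i/\lambda_k^j)K_i$ eventually misses $K_j$.

(ii) By (a), (c) and (i), $\int_{N_k(K)}|F_{A_k}|^2\to\sum_j\int_{\Omega_j\setminus K_j}|F_{B_j}|^2$. The volume of $N_k(K)$ is at most that of $M\setminus K_0$.

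(iii) For $j=0$ this is clear, with $c_0=1$. For $j\ge1$,
\[
\rho_k\circ\phi_k^j=(\lambda_k^j)^{4-2p_k}\,\big((\lambda_k^j)^4+|F_k^j|^2\big)^{\frac{p_k-2}2}.
\]
In local Coulomb gauges on $\R^4$, the connection $B_j$ solves an analytic elliptic system, so it is real analytic \cite{Mo}. As $B_j$ is not flat, the analytic function $|F_{B_j}|^2$ is positive almost everywhere. So the second factor, which is locally uniformly bounded, tends to $1$ almost everywhere.

The first factor is at least $1$ for large $k$. It is also bounded: for a closed ball $D\subset\Omega_j$,
\[
\YM_{p_k}(A_k)\ge(\lambda_k^j)^{4-2p_k}\int_D|F_k^j|^{p_k},\qquad\int_D|F_k^j|^{p_k}\to\int_D|F_{B_j}|^2>0 .
\]
Let $c_j$ be its limit along a subsequence.
\end{proof}

On $H=H_0\oplus\dots\oplus H_m$ define
\[
Q_\infty(a^0,\dots,a^m)=\sum_{j=0}^mc_j\,Q_{2,B_j}(a^j).
\]
Since the $c_j$ are positive, their values do not matter:
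\begin{equation}\label{sum}
\ind Q_\infty=\sum_j\ind_2(B_j),\qquad\ker Q_\infty=\bigoplus_j\ker Q_{2,B_j}.
\end{equation}

Let $a_k$ be variations of $A_k$ with $\|a_k\|_{A_k}$ bounded, and put $a_k^j=(\phi_k^j)^*a_k$. We write $a_k\rightharpoonup a=(a^0,\dots,a^m)$ if $a_k^j\rightharpoonup a^j$ weakly in $W^{1,2}_\loc(\Omega_j)$ for each $j$. By \eqref{sob} and scale invariance, $\|a_k^j\|_{L^4(K_j)}$ and $\|\nabla_{A_k^j}a_k^j\|_{L^2(K_j)}$ are bounded independently of $k$ and $K$. Hence such a limit exists along a subsequence, and it belongs to $H$ by Lemma \ref{punctures}.

\begin{proposition}\label{limit}
If $\|a_k\|_{A_k}$ is bounded and $a_k\rightharpoonup a$, then
\begin{enumerate}
\item[(i)] $Q_\infty(a)\le\liminf_kQ_k(a_k)$;
\item[(ii)] if $a=0$, then $\int_Mw_k^{p_k-1}|a_k|^2\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Corollary \ref{key} and Lemma \ref{pieces}(ii) give
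\begin{equation}\label{noneck}
\lim_K\limsup_k\int_{N_k(K)}w_k^{p_k-1}|a_k|^2=0 .
\end{equation}
By Rellich's theorem, $a_k^j\to a^j$ in $L^2(K_j)$. If $a=0$, Lemma \ref{pieces}(iii) therefore gives
\[
\int_{\phi_k^j(K_j)}w_k^{p_k-1}|a_k|^2=\int_{K_j}(\rho_k\circ\phi_k^j)\big((\lambda_k^j)^4+|F_k^j|^2\big)^{1/2}|a_k^j|^2\longrightarrow0,
\]
and (ii) follows.

For (i), consider the three terms of \eqref{Q}. The third is non-negative. In the second, the integrand is bounded by $Cw_k^{p_k-1}|a_k|^2$, so the necks are negligible by \eqref{noneck}. On $K_j$ this integrand is quadratic in $a_k^j$, with coefficients converging boundedly almost everywhere. Hence
\[
\int_M\rho_k\langle F_{A_k},[a_k,a_k]\rangle\longrightarrow\sum_jc_j\int_{\Omega_j}\langle F_{B_j},[a^j,a^j]\rangle .
\]
For the first term, $(\rho_k\circ\phi_k^j)^{1/2}\diff_{A_k^j}a_k^j$ converges weakly in $L^2(K_j)$ to $c_j^{1/2}\diff_{B_j}a^j$. Discarding the necks, we get
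\[
\liminf_k\int_M\rho_k|\diff_{A_k}a_k|^2\ge\sum_jc_j\int_{K_j}|\diff_{B_j}a^j|^2 .
\]
Letting each $K_j$ exhaust $\Omega_j$ proves (i).
\end{proof}

\section{Semi-continuity of the two indices}\label{semi}

\begin{proof}[Proof of the lower bound \eqref{lower}]
By Lemma \ref{punctures}, $Q_\infty$ is negative definite on some subspace $V\subset\bigoplus_jC_c^\infty(\Omega_j)$ of dimension $\ind Q_\infty$. For $a\in V$ and large $k$, put $T_ka=\sum_j(\phi_k^j)_*a^j$. The summands have disjoint supports by Lemma \ref{pieces}(i). The third term in the integrand of \eqref{Q} is at most $p-2$ times the first. So (a), Lemma \ref{pieces}(iii) and dominated convergence give $Q_k(T_ka)\to Q_\infty(a)$. As $V$ is finite-dimensional, $Q_k\circ T_k$ is negative definite on $V$ for large $k$. Thus $\ind Q_k\ge\dim V$, and \eqref{sum} gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of the upper bound \eqref{upper}]
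Suppose that $\ind^0_{p_k}(A_k)\ge n$ along a subsequence. It suffices to show that $n\le\sum_j\ind_2^0(B_j)$. By \eqref{slice}, there are linear maps $L_k:\R^n\to\ker\diff_{A_k}^*$ with
\[
\|L_kv\|_{A_k}=|v|,\qquad Q_k(L_kv)\le0\qquad(v\in\R^n).
\]
Extracting a subsequence for each vector of a basis, we obtain a linear map $L:\R^n\to H$ with $L_kv\rightharpoonup Lv$ for all $v$.

The Coulomb condition passes to the limit, so the image of $L$ lies in $\bigoplus_j\ker\diff_{B_j}^*$. By Proposition \ref{limit}(i), $Q_\infty\le0$ on this image. Moreover $L$ is injective: if $Lv=0$, then \eqref{garding} and Proposition \ref{limit}(ii) give
\[
|v|^2=\|L_kv\|_{A_k}^2\le C\int_Mw_k^{p_k-1}|L_kv|^2\longrightarrow0 .
\]
Lemma \ref{algebra} and \eqref{sum} now yield
\[
n\le\sum_j\ind_2(B_j)+\sum_j\dim\big(\ker Q_{2,B_j}\cap\ker\diff_{B_j}^*\big)=\sum_j\ind_2^0(B_j).
\]
This completes the proof of Theorem \ref{main}.
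\end{proof}

\appendix
\section{Appendix: the round Coulomb condition}

We prove Proposition \ref{round}. Write $\ind^0_{\mathrm{round}}(B)$ for the extended index of a bubble $B$ computed with the round codifferential. By the Hodge decomposition on $S^4$,
\[
\ind^0_{\mathrm{round}}(B)=\ind_2(B)+\dim(\ker Q_{2,B}/\Imag\diff_B).
\]

\subsection{The corrected inequality}

The corrected inequality follows from Theorem \ref{main} and the next lemma.

\begin{lemma}
$\ind_2^0(B)\le\ind^0_{\mathrm{round}}(B)+\dim G$.
\end{lemma}

\begin{proof}
Let $\diff_B^*$ be the Euclidean codifferential. The kernel of the natural map
\[
\ker Q_{2,B}\cap\ker\diff_B^*\longrightarrow\ker Q_{2,B}/\Imag\diff_B
\]
consists of the forms $\diff_B\xi$ with $\xi\in W^{2,2}(S^4)$ and $\diff_B^*\diff_B\xi=0$. Suppose that there is a space $V$ of such sections $\xi$ of dimension $\dim G+1$. Fix a norm on $V$ and a smooth trivialization near $\infty$.

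For large $R$, some unit vector $\xi_R\in V$ has mean zero on $U_R=\{R<|y|<2R\}$. The function $|\xi_R|$ is subharmonic on $\R^4$. The maximum principle, the mean value inequality and the Poincaré inequality give
\[
\sup_{|y|\le R}|\xi_R|\le\frac C{R^4}\int_{U_R}|\xi_R|\le C\|\diff\xi_R\|_{L^4(U_R)} .
\]
The right-hand side tends to $0$ as $R\to\infty$, because it is conformally invariant and $V$ is a finite-dimensional subspace of $W^{1,4}(S^4)$. A limit point of $(\xi_R)$ in $V$ then has norm one and vanishes identically, which is absurd.
\end{proof}

\subsection{A counterexample with $p_k=2$}

Let $M$ be the round $S^4$ and $G=\mathrm{SU}(2)$. At an anti-self-dual connection of charge $\kappa\ge1$ we have $Q_{2,A}(a)=2\int|\diff_A^+a|^2$. The index is therefore $0$, and the round nullity is $\dim(\ker\diff_A^+\cap\ker\diff_A^*)=8\kappa-3$ \cite{AHS}.

Let $A_k$ be the 't Hooft instanton \cite{JNR} of charge two with potential
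\[
1+|y-y_0|^{-2}+\lambda_k^2|y|^{-2},\qquad|y_0|=1,\quad\lambda_k\to0 .
\]
The potentials converge to $1+|y-y_0|^{-2}$ and, after rescaling by $\lambda_k$, to $2+|y|^{-2}$. So $m=1$, and both $B_0$ and $B_1$ have charge one. We find
\[
\ind_2^0(A_k)=13,\qquad\ind_2^0(B_0)+\ind^0_{\mathrm{round}}(B_1)=10 .
\]
The round version of \eqref{upper} fails, by exactly $\dim G=3$.

\subsection{A counterexample with $p_k>2$}

Let $M$ be the round $\mathbf{RP}^4$ and $G=\mathrm U(2)$. Let $\mathcal L$ be the non-trivial flat complex line bundle and $x=c_1(\mathcal L)$. The classes $x$ and $x^2$ are non-zero and of order two. The flat rank two bundles are $\mathbf C^2$, $\mathbf C\oplus\mathcal L$ and $\mathcal L\oplus\mathcal L$, with $(c_1,c_2)$ equal to $(0,0)$, $(x,0)$ and $(0,x^2)$.

Graft a charge one instanton into $\mathbf C\oplus\mathcal L$ over a small ball. The resulting bundle $E$ has $(c_1,c_2)=(x,x^2)$, so it has no flat connection. Concentrating the instanton shows that $\inf\int_M|F_A|^2\le e$ on $E$, where $e$ is the energy $\int|F|^2$ of a charge one instanton.

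Let $p_k>2$ tend to $2$, and let $A_k$ minimize $\YM_{p_k}$ on $E$. Minimizers exist because, for $p>2$, an $L^p$ bound on the curvature gives weak $W^{1,p}$ compactness modulo gauge \cite{U}. Comparison with fixed smooth connections shows that $\YM_{p_k}(A_k)$ is bounded and that $\limsup\int_M|F_{A_k}|^2\le e$. By \cite[Theorem 2]{HS}, whose proof is local and does not depend on orientability, a subsequence has a bubble-tree limit. It has at least one bubble, since $E$ is not flat.

\medskip\noindent\textbf{The round right-hand side of \eqref{upper} equals $5$.}
A $\mathrm U(2)$ Yang-Mills connection on $S^4$ reduces to $\mathrm{SU}(2)$, because the trace of its curvature is harmonic. We use the gap theorem \cite[Theorem 1.1]{GKS1} in the following special case. For an $\mathrm{SU}(2)$ Yang-Mills connection on $S^4$, each of $F^\pm$ either vanishes or has energy at least $e$. In case of equality it is parallel for a Yamabe metric in the standard conformal class. Such a metric is round \cite{O}.

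The lift of $B_0$ to $S^4$ is invariant under the antipodal map, which reverses orientation. So it satisfies $\int|F^+|^2=\int|F^-|^2\le e$. If it were not flat, $F^+$ would be a non-zero parallel map from the bundle $\Lambda^+$ of a round metric to the $\mathfrak{su}(2)$-bundle. This map would be an isomorphism, since $\Lambda^+$ has irreducible holonomy. But the curvature of $\Lambda^+$ is self-dual, so $F^-=0$, a contradiction.

Hence $B_0$ is flat, and $\ind_2^0(B_0)=0$ because its harmonic $1$-forms lift to ordinary harmonic $1$-forms on $S^4$. The gap theorem also shows that there is exactly one bubble, an instanton of charge $\pm1$. Its round extended index is $5$, since the centre of $\mathfrak u(2)$ contributes $H^1(S^4)=0$.

\medskip\noindent\textbf{The left-hand side is at least $6$.}
Fix $A=A_k$. By invariance under isometries, $\iota_XF_A\in\ker Q_k$ for every Killing field $X\in\mathfrak{so}(5)$. Thus $\ind^0_{p_k}(A)\ge10-\dim\mathfrak s$, where $\mathfrak s=\{X:\iota_XF_A\in\Imag\diff_A\}$. The space $\mathfrak s$ is the image of the Lie algebra of the compact group of automorphisms of $(E,A)$ which cover isometries.

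Suppose that $\dim\mathfrak s\ge5$. A subalgebra of $\mathfrak{so}(5)$ of this size contains a conjugate of $\mathfrak{so}(4)$. Being semisimple, this subalgebra lifts, so $\mathrm{Spin}(4)$ acts on $(E,A)$. One orbit in $M$ is an $\mathbf{RP}^3$, with stabilizer $\mathrm{SU}(2)\times\mathbf Z/2$ at a point $z$.

If $\mathrm{SU}(2)$ acts non-trivially on the fibre $E_z$, it acts irreducibly, and $\mathbf Z/2$ acts by $\pm\mathrm{id}$. The stabilizer then acts trivially on $\det E_z$, so $\det E$ is trivial over $\mathbf{RP}^3$. This contradicts $x|_{\mathbf{RP}^3}\ne0$.

So $\mathrm{SU}(2)$ acts trivially on $E_z$. By parallel transport, it acts trivially on the fibres along the geodesic normal to $\mathbf{RP}^3$ at $z$. Along this geodesic $F_A=0$, because $\Lambda^2(\R\oplus\R^3)$ has no non-zero $\mathrm{SO}(3)$-invariant vector. The geodesic meets every orbit, so $A$ is flat, which is impossible on $E$.

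Therefore $\dim\mathfrak s\le4$ and $\ind^0_{p_k}(A_k)\ge6>5$. This completes the proof of Proposition \ref{round}. \qed

\begin{thebibliography}{99}

\bibitem{AHS} M. F. Atiyah, N. J. Hitchin and I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A 362 (1978), 425--461.

\bibitem{BL} J.-P. Bourguignon and H. B. Lawson, \emph{Stability and isolation phenomena for Yang-Mills fields}, Comm. Math. Phys. 79 (1981), 189--230.

\bibitem{DGR} F. Da Lio, M. Gianocca and T. Rivière, \emph{Morse index stability for critical points to conformally invariant Lagrangians}, arXiv:2212.03124.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{GL} M. Gauvrit and P. Laurain, \emph{Morse index stability for Yang-Mills connections}, Int. Math. Res. Not. (2025), no. 16, rnaf250.

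\bibitem{GLR} M. Gauvrit, P. Laurain and T. Rivière, \emph{Morse index stability for $p$-Yang-Mills connections}, arXiv:2511.20588 (November 2025).

\bibitem{GKS1} M. Gursky, C. L. Kelleher and J. Streets, \emph{A conformally invariant gap theorem in Yang-Mills theory}, Comm. Math. Phys. 361 (2018); arXiv:1708.01157.

\bibitem{GKS2} M. Gursky, C. L. Kelleher and J. Streets, \emph{Index-energy estimates for Yang-Mills connections and Einstein metrics}, Comm. Math. Phys. 376 (2020); arXiv:1901.04539.

\bibitem{HL} J. Hirsch and T. Lamm, \emph{Index estimates for sequences of harmonic maps}, arXiv:2212.13808.

\bibitem{HS} M.-C. Hong and L. Schabrun, \emph{The energy identity for a sequence of Yang-Mills $\alpha$-connections}, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 83.

\bibitem{HTY} M.-C. Hong, G. Tian and H. Yin, \emph{The Yang-Mills $\alpha$-flow in vector bundles over four manifolds and its applications}, Comment. Math. Helv. 90 (2015), 75--120.

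\bibitem{JNR} R. Jackiw, C. Nohl and C. Rebbi, \emph{Conformal properties of pseudoparticle configurations}, Phys. Rev. D 15 (1977), 1642--1646.

\bibitem{LW} Y. Li and Y. Wang, \emph{A weak energy identity and the length of necks for a sequence of Sacks-Uhlenbeck $\alpha$-harmonic maps}, Adv. Math. 225 (2010), 1134--1184.

\bibitem{Mo} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. 80 (1958), 198--218.

\bibitem{O} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. 6 (1971), 247--258.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem{T} C. H. Taubes, \emph{A framework for Morse theory for the Yang-Mills functional}, Invent. Math. 94 (1988), 327--402.

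\bibitem{U} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.

\bibitem{Y} H. Yin, \emph{Generalized neck analysis of harmonic maps from surfaces}, Calc. Var. Partial Differential Equations 60 (2021).

\end{thebibliography}

\end{document}
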